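# Einstein Metrics on 2-Connected 7-Manifolds of Prescribed Topology

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that every 2-connected rational homology 7-sphere with cyclic third homology and vanishing spin Pontryagin class is homeomorphic to a Sasakian-Einstein manifold. We also determine up to diffeomorphism the 2-connected Sasakian-Einstein 7-manifolds with torsion-free homology. Each of the latter carries infinitely many families of such metrics, and so do infinitely many nontrivial rational homology 7-spheres.

## Introduction

Closed 2-connected 7-manifolds are a natural testing ground for Einstein geometry. They are completely classified [CN], and many of them are links of singularities in $\mathbb C^5$. On a link one can look for a Sasakian-Einstein metric, that is, a metric whose cone is Kähler and Ricci-flat, by the methods of algebraic geometry. It therefore makes sense to fix the manifold in advance and ask whether it carries such a metric.

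Boyer, Galicki and Nakamaye [BGN] obtained 1936 Sasakian-Einstein structures on 2-connected 7-manifolds from the Fano 3-folds of Johnson and Kollár [JK], and found 184 rational homology spheres among them. Boyer and Galicki [BG1] later produced infinitely many rational homology spheres, and further examples appear in [CL1, CGL, CL2]. Grove, Wilking and Ziller [GWZ] found, for each $m$, a 2-connected 3-Sasakian manifold $P_m$ with $H_3=\mathbb Z_m$. Goette [Go] determined its diffeomorphism type.

In the torsion-free case, all 28 homotopy 7-spheres are Sasakian-Einstein [BGK]. Liu, Sano and Tasin [LST] proved that each has infinitely many families of such metrics. Recently Jeong, Kim, Park and Won [JKPW] showed that every connected sum $\#2n(S^3\times S^4)$ is homeomorphic to a Sasakian-Einstein manifold. They asked whether all of its smooth structures occur, and left this open.

Let $p_M\in H^4(M,\mathbb Z)$ be the spin Pontryagin class, so that $2p_M=p_1(M)$. It vanishes when $M$ bounds a parallelizable manifold, and hence for every link. We prove

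**Theorem A:** *Let $M$ be a closed 2-connected 7-manifold with $p_M=0$. Then $M$ is homeomorphic to a Sasakian-Einstein manifold in each of the following cases:*

1. *$H_3(M,\mathbb Z)$ is a finite cyclic group, of any order.*
2. *$H_3(M,\mathbb Z)\approx(\mathbb Z_m)^r$, where $r\ge1$ is arbitrary and $m$ is odd and sufficiently large in terms of $r$.*

If $m$ has $\nu$ distinct prime factors, part 1 covers at least $2^{\nu-1}$ homeomorphism types with $H_3=\mathbb Z_m$. One of them is that of $P_m$, and for that type we use $P_m$ itself.

We say that $M$ has *infinitely many families* of Sasakian-Einstein metrics if such metrics occur in infinitely many components of its moduli space of Einstein metrics.

**Theorem B:** *For a closed 2-connected 7-manifold $M$ with torsion-free homology the following are equivalent:*

1. *$M$ admits a Sasakian structure.*
2. *$M$ is diffeomorphic to $\Sigma\,\#\,2n(S^3\times S^4)$ for some $n\ge0$ and some homotopy sphere $\Sigma$.*
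3. *$M$ has infinitely many families of Sasakian-Einstein metrics.*

This settles Question (2) of [JKPW]. The case $n=0$ is the theorem of [LST].

**Theorem C:** *For every even $r\ge2$, each of the groups $(\mathbb Z_4)^r$ and $(\mathbb Z_2)^{2r}$ is $H_3$ of a 2-connected rational homology 7-sphere that has infinitely many families of Sasakian-Einstein metrics.*

We know of no earlier rational homology 7-sphere with $H_3\ne0$ having this property.

The three theorems rest on one existence criterion, Theorem 1.3, which extends the Brieskorn-Pham criterion of [LST] in dimension seven. Theorem A does not control the smooth structure: it gives a metric on $M\#\Sigma$ for some homotopy sphere $\Sigma$. We also do not treat rational homology spheres with $p_M\neq0$, or arbitrary finite groups $H_3$.

## 1. Sasakian-Einstein Structures on Links

We consider polynomials
$$f=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+h(y,z),\qquad a_i\ge2, \tag{1.1}$$
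where $h$ is weighted homogeneous with an isolated singularity at the origin. We normalize the degree to be 1. Thus $x_i$ has weight $1/a_i$, and $y,z$ have positive rational weights $w_y,w_z$. The link $L_f=\{f=0\}\cap S^9$ is a 2-connected 7-manifold, and it bounds the parallelizable Milnor fiber [Mil]. Put
$$W=w_y+w_z,\qquad I=\sum_i\frac1{a_i}+W-1,\qquad \gamma=W-\frac I2. \tag{1.2}$$
For an irreducible weighted homogeneous polynomial $\varphi(y,z)$, let $\epsilon_\varphi\in\{0,1\}$ be its multiplicity in $h$.

**Theorem 1.3:** *Suppose that $W<1$ and*
$$0<I<\frac4{a_i}\quad(i=1,2,3),\qquad I<4(1-\epsilon_y\gamma)w_y,\qquad I<4(1-\epsilon_z\gamma)w_z.$$
*Then $L_f$ admits a Sasakian-Einstein metric whose Reeb field is given by the weights.*

The proof is in the Appendix. When $h=y^a+z^b$, these inequalities are the necessary and sufficient ones of [LST].

By [GMSY], the volume of this metric, normalized by $\mathrm{Ric}=6g$, satisfies
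$$\frac{\mathrm{Vol}(L_f)}{\mathrm{Vol}(S^7)}=\frac{a_1a_2a_3\,I^4}{256\,w_yw_z}. \tag{1.4}$$
The normalized volume is locally constant on the moduli space of Einstein metrics [Be, 12.52]. So, as in [LST], a sequence of these metrics on one manifold with volume tending to zero gives infinitely many families.

Our main curves depend on $k\ge1$, $\epsilon\in\{0,1\}$ and coprime positive integers $b,c$ with $b>1$:
$$h=y^\epsilon z\prod_{l=1}^k(y^b-l\,z^c),\qquad d=kbc+b+\epsilon c,\qquad w_y=\frac cd,\quad w_z=\frac bd. \tag{1.5}$$
Here $W<1$, and the curve has $r+1$ branches, where $r=k+\epsilon$. Every $r\ge1$ can be written in this way with $k$ odd.

## 2. The Topology of the Links

We use the following parts of the classification of closed oriented 2-connected 7-manifolds [CN, Section 1].

**(a)** Suppose $H^4(M)\approx H_3(M)$ is finite. The linking form $\lambda$ then has a quadratic refinement $q_M:H^4(M)\to\mathbb Q/\mathbb Z$ with $q_M(x)-q_M(-x)=\lambda(x,p_M)$. The triple $(H^4,q_M,p_M)$ determines the homeomorphism type, and each type has at most 28 smooth structures. Reversing the orientation changes the sign of $q_M$. If $M$ bounds a 3-connected parallelizable manifold with intersection lattice $\Lambda$, then $q_M$ is, up to sign, the discriminant form $x\mapsto\frac12x\cdot x$ on $\Lambda^*/\Lambda$.

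**(b)** Suppose $H_3(M)$ is free and $p_M=0$. Then $M$ is diffeomorphic to $\Sigma\,\#\,b_3(S^3\times S^4)$, and the Eells-Kuiper invariant of $M$ in $\mathbb Z_{28}$ determines $\Sigma$. If $M$ bounds a parallelizable manifold of signature $\sigma$, this invariant is $-\sigma/8$.

For a weighted homogeneous isolated singularity $g$, let $U_g$ be the reduced middle homology of the Milnor fiber, $T_g$ the monodromy and $V_g$ the Seifert form. The order of $T_g$ divides the common denominator of the weights. Put $H(g)=\operatorname{coker}(1-T_g)$.

In $n\ge2$ variables, $H(g)$ is the reduced homology of the link in degree $n-2$ [Mil]. In an odd number of variables the intersection form is $\pm(V_g+V_g^t)$. For a sum $g+g'$ in separate variables, $U$, $T$ and $V$ are tensor products, the last up to a sign depending only on the numbers of variables [Sak]. In particular, adding $x_1^2+x_2^2$ changes only signs.

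The next lemma is an integral form of the coprimality principle used for branched covers in [BG1].

**Lemma 2.1:** *If $T_g$ and $T_{g'}$ have coprime orders, then $H(g+g')\approx H(g)\otimes H(g')$.*

**Proof:** Both $T_g\otimes1$ and $1\otimes T_{g'}$ are powers of $T_g\otimes T_{g'}$. Hence taking coinvariants of the product is the same as taking coinvariants in each factor. ∎

We shall need these standard values:

- $H(x^m)=\mathbb Z_m$.
- $H(h)=\mathbb Z^r$ for a plane curve with $r+1$ branches.
- $H(x^2+y^3+z^6)=\mathbb Z^2$, since the link is the circle bundle of Euler number $-1$ over a torus.
- For the $D_{n+1}$ singularity, $H(x^2+y^2z+z^n)$ is $\mathbb Z_4$ if $n$ is even and $(\mathbb Z_2)^2$ if $n$ is odd.

**Lemma 2.2:** *Let $f=x_1^2+x_2^2+x_3^m+h$ with $h$ as in 1.5 and $\gcd(m,d)=1$. Then $H_3(L_f,\mathbb Z)\approx(\mathbb Z_m)^r$. Up to a sign independent of $m$ and $h$,*
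$$q_{L_f}(x)=\frac{m-1}{2m}\,x^tQx,\qquad x\in(\mathbb Z_m)^r,$$
*where $Q$ is a symmetric integer matrix with $\det Q=d^{k-1}b$ if $\epsilon=0$, and $\det Q=d^k$ if $\epsilon=1$.*

**Proof:** The homology is given by Lemma 2.1.

Let $C_0,\dots,C_r$ be the boundary circles of the Milnor fiber of $h$. Let $d_i\in\{b,c,bc\}$ be the degree of the corresponding factor of $h$ for the weights $(c,b)$, so that $\sum d_i=d$. The invariant lattice $\ker(1-T_h)$ is the radical of the intersection form of this surface. It therefore has basis $C_1,\dots,C_r$.

For $i\ne j$, the value $V_h(C_i,C_j)$ is the linking number of the two circles. This is the intersection multiplicity $d_id_j/bc$ of the branches. Since $\sum C_i=0$ in homology, $V_h$ restricts on the invariant lattice to $-Q$, where
$$Q=\frac1{bc}\Big(d\cdot\operatorname{diag}(d_i)-(d_id_j)\Big)_{1\le i,j\le r},\qquad \det Q=\frac{d^{r-1}d_0\cdots d_r}{(bc)^r}.$$
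This gives the stated determinants. They are prime to $m$, because $b$ divides $d$ when $\epsilon=0$.

Let $\ell$ be a prime dividing $m$, and work over the $\ell$-adic integers. Then $d$ is a unit, $T_h^d=1$, and $T_h$ preserves $V_h$. Averaging over $T_h$ splits off the invariant lattice as a summand that is $V_h$-orthogonal on both sides.

Consequently the intersection lattice of $f$ has an orthogonal summand $\pm A_{m-1}\otimes Q$. The discriminant group of this summand is already the whole $\ell$-part of $(\mathbb Z_m)^r$, so its complement is unimodular. Finally, $A_{m-1}^*/A_{m-1}$ has a generator of square $(m-1)/m$. The formula now follows from (a). ∎

## 3. Rational Homology Spheres

**Proof of Theorem A, part 1:** Let $H^4(M)=\mathbb Z_m$ with generator $g$. Since $p_M=0$, we have $q_M(-x)=q_M(x)$. It follows that $2q_M(x)=\lambda(x,x)$ and $q_M(jx)=j^2q_M(x)$. Hence $q_M(g)=u/2m$, where $\gcd(u,m)=1$ and $um$ is even.

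Put $m^*=m$ for odd $m$, and $m^*=2m$ for even $m$. We can then write
$$q_M(g)=\frac{b(m-1)}{2m}$$
with $b$ prime to $m$, and this value depends only on $b$ modulo $m^*$. The orientation is irrelevant to the theorem, so we may replace $b$ by $-b$.

Suppose first that $b\equiv\pm1\pmod{m^*}$. Goette [Go] proved that the quadratic refinement of $P_m$ is $j\mapsto j(j-m)/2m$. This function is even, so $p_{P_m}=0$. Its value at 1 is $-(m-1)/2m$. By (a), $M$ is homeomorphic to $P_m$, which is 3-Sasakian [GWZ] and hence Sasakian-Einstein.

In all other cases $m\ge4$, and we can arrange that
$$m+1\le b\le 2m-3. \tag{3.1}$$
For even $m$, take the representative of $\pm b$ in $(m,2m)$; it is odd and differs from $2m-1$. For odd $m$, take the representative $m+j$ with $2\le j\le(m-1)/2$. Now let
$$f=x_1^2+x_2^2+x_3^m+z(y^b-z^{b-1}). \tag{3.2}$$
This is the case $k=1$, $\epsilon=0$, $c=b-1$, $d=b^2$ of Lemma 2.2, so $Q=(b)$. By (a), $L_f$ is homeomorphic to $M$.

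It remains to check Theorem 1.3. We have
$$w_y=\frac{b-1}{b^2},\qquad w_z=\frac1b,\qquad I=\frac1m+\frac{2b-1}{b^2}<\frac3m,$$
so the conditions on the $a_i$ hold.

The condition on $y$ reads $b^2<m(2b-3)$. By convexity it suffices to test the two ends of 3.1. There it becomes $m^2-3m-1>0$ and $m>3$, and both hold.

The condition on $z$ reads
$$\frac{b-2}m+\frac3b-\frac2{b^2}<2.$$
It holds because $(b-2)/m\le2-5/m$ and $3/b<3/m$. ∎

**Proof of Theorem A, part 2:** For odd $m$, the function $q_M$ is determined by the linking form. A nonsingular linking form on $(\mathbb Z_m)^r$ is in turn determined by the Legendre symbols of its determinant at the primes $\ell\mid m$ [Wa]. By (a) and Lemma 2.2, it suffices to realize every choice of the symbols $(\det Q/\ell)$ by a Sasakian-Einstein link.

Write $r=k+\epsilon$ with $k$ odd, and let $J=[m/k,\,1.1\,m/k]$. Let $\nu$ be the number of primes dividing $m$, and recall that $3^\nu=m^{o(1)}$.

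First choose $c\in J$ such that $c$ and $K=kc+1$ are prime to $m$. At most two residues are excluded modulo each $\ell\mid m$. Inclusion-exclusion therefore gives at least $3^{-\nu}|J|-3^\nu$ choices, which is positive for large $m$.

Now $d=Kb+\epsilon c$. Modulo squares, $\det Q$ equals $d/K$ if $\epsilon=0$ and $d$ if $\epsilon=1$. So we need $b\in J$, prime to $c$, with prescribed nonzero symbols $(d/\ell)$.

Detect these symbols with the $2^\nu$ real characters $\chi$ modulo the product of the primes dividing $m$. Detect coprimality to $c$ by Möbius inversion over the divisors $t$ of $c$. The number of suitable $b$ is then $2^{-\nu}$ times a signed sum of the quantities
$$\sum_{tb'\in J}\chi(Ktb'+\epsilon c).$$
Since $Kt$ is a unit modulo $m$, each is, up to sign, a character sum over an interval. For nonprincipal $\chi$ it is $O(\sqrt m\log m)$ by the Pólya-Vinogradov inequality. These characters contribute at most $m^{1/2+o(1)}$ in total. The principal character contributes
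$$2^{-\nu}|J|\,\frac{\phi(c)}c\,\frac{\phi(m)}m+O(m^{o(1)})=m^{1-o(1)}.$$
Thus $b$ exists when $m$ is large.

For these choices, $mw_y$ and $mw_z$ lie in $[1/1.1-o(1),\,1]$. Also $0<mI\le3$ and $\gamma\to0$. Since $3<4/1.1$, Theorem 1.3 applies for large $m$. ∎

**Proof of Theorem C:** Put $j=r+1$, which is odd and at least 3. Let $n$ tend to infinity, either through powers of 2 or through odd primes. Let $a$ be the least odd integer with $ja>2n$, and set
$$f=x_1^2+x_2^{ja}+x_3^{j(a+2)}+y^2z+z^n.$$

The curve $x_2^{ja}+x_3^{j(a+2)}$ has $j$ branches, and the order of its monodromy divides $ja(a+2)$. For large $n$ this number is prime to $2n$: it is odd, and each of its three factors is less than $n$. The order of the monodromy of $x_1^2+y^2z+z^n$ divides $2n$. By Lemma 2.1, $H_3(L_f,\mathbb Z)$ is $(\mathbb Z_4)^r$ along the first sequence and $(\mathbb Z_2)^{2r}$ along the second.

Here $w_z=1/n$, $w_y=(n-1)/2n$ and $I=1/a_2+1/a_3+1/2n$. As $n\to\infty$,
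$$nI\to\tfrac32,\qquad \frac{4n}{a_2},\ \frac{4n}{a_3}\to2,\qquad \gamma\to\tfrac12,\qquad 4n(1-\gamma)w_z\to2,\qquad 4w_y\to2.$$
So Theorem 1.3 applies for large $n$, and by 1.4 the volume is $O(1/n)$.

By (a), only finitely many diffeomorphism types have a given finite $H_3$. One of them must therefore occur for infinitely many $n$. ∎

The Table lists links 3.2 representing all homeomorphism types in part 1 of Theorem A with $m\le12$, other than those of the $P_m$. The weights are scaled to be integers, and the last two columns give the value of the quadratic refinement on a generator.

**Table: Sasakian-Einstein $\mathbb Q$-homology 7-spheres with $H_3=\mathbb Z_m$**

| $m$ | $b$ | weights | degree | $\pm q_{L_f}$ | $\pm q_{P_m}$ |
|---|---|---|---|---|---|
| 4 | 5 | (50, 50, 25, 16, 20) | 100 | 1/8 | 3/8 |
| 5 | 7 | (245, 245, 98, 60, 70) | 490 | 1/5 | 2/5 |
| 6 | 7 | (147, 147, 49, 36, 42) | 294 | 1/12 | 5/12 |
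| 8 | 11 | (484, 484, 121, 80, 88) | 968 | 3/16 | 7/16 |
| 10 | 13 | (845, 845, 169, 120, 130) | 1690 | 3/20 | 9/20 |
| 12 | 13 | (1014, 1014, 169, 144, 156) | 2028 | 1/24 | 11/24 |
| 12 | 17 | (1734, 1734, 289, 192, 204) | 3468 | 5/24 | 11/24 |
| 12 | 19 | (2166, 2166, 361, 216, 228) | 4332 | 7/24 | 11/24 |

The remaining values of $m\le12$ are absent because for them there is only one type up to orientation. In general the types correspond to the units modulo $m^*$, taken up to sign and squares.

## 4. The Smooth Structures on Connected Sums of $S^3\times S^4$

In this section
$$f=x_1^2+x_2^3+x_3^6+h, \tag{4.1}$$
with $h$ as in 1.5 and $k$ odd. The same first three terms, together with a Fermat curve, give the examples with $b_3\in12\mathbb Z$ in [JKPW]. As in [LST], we control the signature by counting lattice points along a progression of exponents. Our progression is chosen so that the count becomes linear modulo 28.

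Fix an even integer $s>0$ prime to 7. Call $c>0$ *admissible* if $6\mid c$ and $sc\equiv-1\pmod7$, and then put
$$b=\frac{sc+1}7.$$
The admissible $c$ form one residue class modulo 42. They satisfy $\gcd(b,c)=1$ and $d\equiv b\equiv1\pmod6$. By Lemma 2.1,
$$H_3(L_f,\mathbb Z)\approx\mathbb Z^{2(k+\epsilon)}. \tag{4.2}$$

Let $8\Phi(c)$ be the signature of the Milnor fiber of $f$. The Milnor number of $h$ is
$$\mu=\Big(\frac dc-1\Big)\Big(\frac db-1\Big)=k^2bc+kb+(2\epsilon-1)kc+\epsilon.$$
Put $(\omega_1,\dots,\omega_5)=(\frac12,1,1,1,\frac12)$, so that
$$\sum\omega_e=4,\qquad \sum\omega_ee=12,\qquad \sum\omega_ee^2=42.$$

**Lemma 4.3:** *We have $\Phi(c)=\mu-\sum_{e=1}^5\omega_eN_e$, where*
$$N_e=\#\{(i,j)\in\mathbb Z_{>0}^2:\ ic+jb<ed/6\}.$$

**Proof:** The spectral numbers of a weighted homogeneous singularity are the degrees of a monomial basis of its Jacobian ring, each increased by the sum of the weights. They add under sums in separate variables. By Steenbrink's theorem [St], the signature is $\sum(-1)^{\lfloor\alpha\rfloor}$, summed over the nonintegral spectral numbers $\alpha$.

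For $x_1^2+x_2^3+x_3^6$ the spectral numbers are $1$, $2$, and $1+e/6$ with multiplicity $2\omega_e$. The $\mu$ spectral numbers $\beta$ of $h$ lie in $(0,2)\cap\frac1d\mathbb Z$ and are symmetric about 1. The Jacobian ideal of $h$ has no elements of degree below $1-W$. Hence exactly $N_e$ of the $\beta$ are less than $e/6$.

The contributions of $1+\beta$ and $2+\beta$ cancel. The number $1+e/6+\beta$ is never an integer, since $d$ is prime to 6. It contributes $+1$ if $1-e/6<\beta<2-e/6$, and $-1$ otherwise. The signature is therefore
$$\sum_e2\omega_e(\mu-2N_e-2N_{6-e})=8\mu-8\sum_e\omega_eN_e.\qquad∎$$

For an integer $x$, define
$$R(x)=\begin{cases}0&x\equiv0\\30&x\equiv\pm1\\24&x\equiv\pm2\\18&x\equiv3\end{cases}\pmod 6,\qquad G(x)=\frac{30x^2-R(x)}{12}.$$
Checking the four cases shows that $G(x)$ is an integer, and that it is odd exactly when $x\equiv3\pmod6$.

**Lemma 4.4:** *With $\kappa=s+7\epsilon$, we have for admissible $c$*
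$$\Phi(c+42)-\Phi(c)=5sck^2+105sk^2+G(\kappa+k)-G(\kappa).$$

**Proof:** Fix $e$, and put $\theta=e/6$, $E=ek$ and $c=6c'$. In the count defining $N_e$ we have $1\le j\le Ec'$. Setting $u=Ec'-j$ and counting the values of $i$ gives
$$N_e=\sum_{u=0}^{Ec'-1}\Big\lfloor\epsilon\theta+\frac{b(u+\theta)}c\Big\rfloor=\sum_{u=0}^{Ec'-1}\Big\lfloor\frac17\Big(su+\theta\kappa+\frac{u+\theta}c\Big)\Big\rfloor.$$

Write $u=\eta c'+u'$ with $0\le u'<c'$. Then $(u+\theta)/c$ lies strictly between $\eta/6$ and $(\eta+1)/6$. With $g_\eta=\lfloor(e\kappa+\eta)/6\rfloor$ we obtain
$$N_e=\sum_{\eta=0}^{E-1}\ \sum_{u'=0}^{c'-1}\Big\lfloor\frac{s\eta c'+su'+g_\eta}7\Big\rfloor.$$

Now replace $c'$ by $c'+7$, and write $\Delta$ for the resulting change. For fixed $\eta$, each of the $c'$ old terms grows by $s\eta$. There are also seven new terms. We sum them with the identity
$$\sum_{j=0}^6\Big\lfloor\frac{x+sj}7\Big\rfloor=x+3(s-1),$$
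taking $x=s\eta(c'+7)+sc'+g_\eta$. This yields
$$\Delta N_e=sc'E^2+\tfrac72sE(E-1)+3(s-1)E+F(e\kappa+ek)-F(e\kappa),$$
where
$$F(x)=\sum_{\eta=0}^{x-1}\lfloor\eta/6\rfloor=\frac{x^2-6x+\rho(6-\rho)}{12}$$
and $\rho$ is the remainder of $x$ modulo 6.

The four cases in the definition of $R$ give $\sum_e\omega_eF(ex)=(42x^2-72x+R(x))/12$. Hence
$$\sum_e\omega_e\Delta N_e=7sck^2+147sk^2-6sk-42k+7\kappa k+\tfrac72k^2+\frac{R(\kappa+k)-R(\kappa)}{12}.$$
On the other hand $\Delta b=6s$, $\Delta c=42$ and $7b=sc+1$, so
$$\Delta\mu=12sck^2+252sk^2+6k^2+6sk+84\epsilon k-42k.$$
Subtracting and using Lemma 4.3 proves the formula. ∎

**Lemma 4.5:** *For every odd $k$ and each $\epsilon\in\{0,1\}$ there is an $s\in\{4,6,8,10,12,20\}$ such that $\Phi(c)$ takes every value modulo 28 for infinitely many admissible $c$.*

**Proof:** Let $D$ be the difference in Lemma 4.4. Replacing $c$ by $c+42$ changes $D$ by $210sk^2$, which is a multiple of 28 because $s$ is even. So it suffices to make $D$ prime to 28.

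Choose $s\equiv2\pmod6$ if $\epsilon=1$, and $s\equiv3-k\pmod6$ if $\epsilon=0$. Then one of $\kappa$ and $\kappa+k$ is congruent to 3 modulo 6, and the other is even. It follows that $D$ is odd. It also follows that
$$R_0=\frac{R(\kappa+k)-R(\kappa)}6\in\{\pm1,\pm3\},$$
and $R_0$ depends on $s$ only modulo 6.

Since $sc\equiv-1$ and $\kappa\equiv s$ modulo 7,
$$2D\equiv10sk-5k^2-R_0\pmod7.$$
If $7\mid k$, the right side is nonzero. If $7\nmid k$, it vanishes for at most one residue of $s$ modulo 7. The three even classes modulo 6 contain the pairs $\{6,12\}$, $\{8,20\}$ and $\{4,10\}$. The members of each pair are distinct modulo 7, so one of them works. ∎

**Proof of Theorem B:** Clearly 3 implies 1.

Suppose 1 holds. Then $b_3(M)$ is even [Fj, BlG]. The class $p_1(M)$ is represented by a closed 4-form that is basic for the Reeb foliation. Let $\eta$ be the contact form. By the transverse hard Lefschetz theorem [EK], this 4-form is cohomologous to $d\eta\wedge\beta$ for some closed basic 2-form $\beta$. But $d\eta\wedge\beta=d(\eta\wedge\beta)$ is exact. Since $H^4(M,\mathbb Z)$ is torsion-free, $p_M=0$, and (b) gives 2.

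Suppose 2 holds. The case $n=0$ is [LST, Theorem 1.1]. For $n\ge1$, write $n=k+\epsilon$ with $k$ odd, and choose $s$ by Lemma 4.5. By 4.2 and (b), the link of 4.1 is diffeomorphic to $M$ for infinitely many admissible $c$.

For these links $I=W=(b+c)/d$ and $\gamma=W/2$. As $c\to\infty$, both tend to zero, while
$$\frac I{\min(w_y,w_z)}\longrightarrow1+\max\Big(\frac s7,\frac7s\Big)\le\frac{27}7<4.$$
Theorem 1.3 therefore applies for large $c$. By 1.4 the volumes tend to zero, which proves 3. ∎

**Remark 4.6:** For example, take $k=1$, $\epsilon=0$ and $s=8$. Then $(b,c)=(7,6)$ gives $\Phi=24$, and $(b,c)=(55,48)$ gives $\Phi=1147$. Each step adds 3 modulo 28. So the links of
$$x_1^2+x_2^3+x_3^6+z\big(y^{48j+7}-z^{42j+6}\big)$$
run periodically through all 28 smooth structures on $\#2(S^3\times S^4)$. They are Sasakian-Einstein for large $j$.

## Appendix

Here we prove Theorem 1.3. As in [LST], we first pass to the quotient by the symmetries of the Fermat terms. The boundary that appears is then written as a convex combination of simpler ones, an idea suggested by Fujita's work on hyperplane arrangements [Fu]. Each simpler boundary is treated by degenerating a basis compatible with two filtrations, a device taken from Abban and Zhuang [AZ].

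We use the following results.

**(i)** [BJ] Let $(X,\Delta)$ be a log Fano pair with $-(K_X+\Delta)\sim_{\mathbb Q}IL$, and let $v$ be a divisorial valuation with log discrepancy $A_\Delta(v)$. For sufficiently divisible $N$ put $r_N=h^0(NL)$. Let $S_N(v)$ be the maximum of $\frac1{Nr_N}\sum v(s_j)$ over bases $(s_j)$ of $H^0(NL)$. Any basis compatible with the filtration by $v$ attains this maximum, and $S(v)=\lim S_N(v)$ exists. If $\inf_v A_\Delta(v)/(I\,S(v))>1$, then the pair is uniformly K-stable, and in particular K-polystable.

**(ii)** [LZ, Theorem 1.2] K-polystability is preserved by crepant finite Galois covers of log Fano pairs.

**(iii)** [CS; LST, Section 2] Let $(Z,B_Z)$ be the $\mathbb C^*$-quotient of a punctured isolated Fano cone singularity, with its branch divisor. If it is K-polystable, then the link has a Sasakian-Einstein metric with the given Reeb field.

**(iv)** [DK; Ko, Section 8] An effective $\mathbb Q$-divisor on $\mathbb C^n$ is log canonical at the origin if its initial form for some nonnegative weights is. A weighted homogeneous effective $\mathbb Q$-divisor on $\mathbb C^2$ is log canonical if its coefficients are at most 1 and its degree is at most the sum of the weights.

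Setting $u_i=x_i^{a_i}$ exhibits $\{f=0\}$ as a Galois cover of
$$Y=\{u_1+u_2+u_3+h(y,z)=0\}\cong\mathbb C^4.$$
Its branch divisor is
$$\Delta=\sum_i\Big(1-\frac1{a_i}\Big)H_i,\qquad H_i=\{u_i=0\}.$$
Any two of the $u_i$, together with $y,z$, are coordinates on $Y$, of weights $1,1,w_y,w_z$. The divisor $H_1+H_2+H_3$ has simple normal crossings off the origin, because $\{h=0\}$ is smooth off the origin of $\mathbb C^2$.

Let $P=(Y\setminus0)/\mathbb C^*$, and let $B$ be the branch divisor of this quotient. We identify homogeneous $\mathbb Q$-divisors $\Gamma$ on $Y$ with $\mathbb Q$-divisors on $P$. The pair $(P,B+\Gamma)$ is log canonical exactly when $(Y\setminus0,\Gamma)$ is, and
$$-(K_P+B+\Gamma)\sim_{\mathbb Q}\mathcal O(2+W-\deg\Gamma).$$
We write $A_\Gamma$ for the log discrepancy of this pair, and compute $S$ with respect to $\mathcal O(1)$. Since $\deg\Delta=2+W-I$, the pair $(P,B+\Delta)$ is log Fano. The quotient of $\{f=0\}$ is a crepant Galois cover of it. By (i), (ii) and (iii), it is enough to prove
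$$\inf_v\frac{A_\Delta(v)}{I\,S(v)}>1. \tag{A.1}$$

**Lemma A.2:** *Under the hypotheses of Theorem 1.3 we have $\gamma>0$. Moreover, every irreducible weighted homogeneous $\varphi(y,z)$ satisfies*
$$\epsilon_\varphi\gamma+\frac I{4\deg\varphi}<1. \tag{A.3}$$

**Proof:** Adding the last two inequalities of Theorem 1.3 gives $\gamma(1-\epsilon_yw_y-\epsilon_zw_z)>0$. Since $W<1$, this shows $\gamma>0$. In particular $I<4\min(w_y,w_z)$.

For $\varphi=y$ and $\varphi=z$, inequality A.3 is a hypothesis. Any other $\varphi$ is a binomial of degree $\delta\ge\max(w_y,w_z)$, so $I/4<\delta$. This settles the case $\epsilon_\varphi=0$. If $\epsilon_\varphi=1$, then
$$1-\gamma-\frac I{4\delta}=1-W-\frac I4\Big(\frac1\delta-2\Big).$$
This is positive if $\delta\ge\frac12$. Otherwise it exceeds $2\delta-W\ge0$. ∎

Put $\alpha=1-I/4$. Let $\Delta_i$ be the divisor with coefficient $\gamma$ along $H_i$ and coefficient $\alpha$ along the other two $H_j$. Its degree is $2\alpha+\gamma=2+W-I$. In the next lemma $I$ is a free rational parameter, which determines $\alpha$ and $\gamma=W-I/2$.

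**Lemma A.4:** *If $0<I<4$, $\gamma>0$ and A.3 holds for all $\varphi$, then $A_{\Delta_i}(v)\ge I\,S(v)$ for all $v$ and $i$.*

**Proof:** By symmetry take $i=3$, and let $\mathcal R=\mathbb C[u_1,u_2,y,z]$. The dimension of $\mathcal R_n$ is asymptotic to a constant times $n^3$, as $n\to\infty$ in the group generated by the weights. Hence, for homogeneous nonconstant $\varphi$,
$$\frac1{Nr_N}\sum_{l\ge1}\dim\mathcal R_{N-l\deg\varphi}\longrightarrow\frac1{4\deg\varphi}. \tag{A.5}$$

Give $u_1,u_2,y,z$ the auxiliary weights $1,N+1,0,0$. Any two filtrations of a finite-dimensional vector space have a common compatible basis. So choose a basis $(s_j)$ of $\mathcal R_N$ compatible both with $v$ and with the auxiliary weights. Then
$$D=\frac1{Nr_N}\sum_j\operatorname{div}(s_j)$$
has degree 1 and satisfies $v(D)=S_N(v)$.

The lowest-weight parts of the $s_j$ again form a basis of $\mathcal R_N$, and each has the form $u_1^iu_2^{i'}\psi(y,z)$. Exactly $\dim\mathcal R_{N-l}$ of them are divisible by $u_1^l$, and likewise for $u_2^l$. At most $\dim\mathcal R_{N-l\deg\varphi}$ of them are divisible by $\varphi(y,z)^l$. By A.5, the initial form of $D$ is
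$$e_N(H_1+H_2)+\Gamma_N,\qquad e_N\to\tfrac14.$$
Here $\Gamma_N$ is pulled back from the $(y,z)$-plane and has degree $1-2e_N$. Its coefficient along $\{\varphi=0\}$ is at most $1/(4\deg\varphi)+o(1)$. The error is uniform in $\varphi$, since irreducible $\varphi$ have at most three different degrees.

The initial form of $u_3$ is $-h$. Thus, for rational $0<t<I$, the initial form of $\Delta_3+tD$ is
$$(\alpha+te_N)(H_1+H_2)+\big(\gamma\{h=0\}+t\Gamma_N\big).$$
For large $N$ we have $\alpha+te_N<1$. The plane divisor in parentheses has coefficients less than 1 by A.3. Its degree tends to $\gamma+t/2<W$, so it is log canonical by (iv). The displayed divisor thus defines a product of log canonical pairs on $\mathbb C\times\mathbb C\times\mathbb C^2$, and is log canonical.

By (iv), $(Y,\Delta_3+tD)$ is log canonical at the origin. By homogeneity it is log canonical everywhere. Therefore $A_{\Delta_3}(v)\ge t\,S_N(v)$. Let $N\to\infty$, and then $t\to I$. ∎

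**Proof of Theorem 1.3:** Put $d_0=(2+W)/3<1$ and $\Delta_0=d_0(H_1+H_2+H_3)$. For small rational $\tau>0$ define
$$\Delta'=\frac{\Delta-\tau\Delta_0}{1-\tau}=\sum_id_i'H_i,\qquad I'=\frac I{1-\tau}.$$
Then $\deg\Delta'=2+W-I'$. Let $\alpha'$, $\gamma'$ and $\Delta_i'$ be formed from $I'$.

Lemma A.2 gives finitely many strict inequalities, so Lemma A.4 applies to $I'$ when $\tau$ is small. The hypothesis $I<4/a_i$ says that $1-1/a_i<\alpha$. Hence also $d_i'<\alpha'$ for small $\tau$.

Since $\alpha'-\gamma'=1-W+I'/4>0$, the numbers
$$t_i=\frac{\alpha'-d_i'}{\alpha'-\gamma'}$$
are positive. They sum to 1, because $\sum d_i'=2\alpha'+\gamma'$, and they satisfy $\Delta'=\sum t_i\Delta_i'$. Log discrepancy is affine in the boundary, so Lemma A.4 gives $A_{\Delta'}\ge I'S$.

Finally, $(P,B+H_1+H_2+H_3)$ is log canonical. Therefore $A_{\Delta_0}\ge(1-d_0)A_0\ge(1-d_0)A_\Delta$, and
$$A_\Delta=(1-\tau)A_{\Delta'}+\tau A_{\Delta_0}\ \ge\ I\,S+\tau(1-d_0)A_\Delta.$$
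The infimum in A.1 is thus at least $1/(1-\tau(1-d_0))>1$. ∎
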